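\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{D^{1,2}(\R^N)}
\newcommand{\cB}{\mathcal B}
\newcommand{\tm}{\widetilde m}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Classification of radial solutions to a critical Choquard equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider radial finite energy solutions, with no sign condition, of
\[
-\Delta u-\mu|x|^{-2}u=\bigl(|\cdot|^{\alpha-N}*|u|^p\bigr)|u|^{p-2}u\qquad\text{in }\R^N,
\]
where $N\ge3$, $0<\alpha<N$, $p=\frac{N+\alpha}{N-2}$, and $\mu<\frac{(N-2)^2}4$. Below an explicit threshold $\mu_\alpha$, there are solutions with any number of nodes. The threshold is sharp for $\alpha\le2$. In particular, the conformally invariant equation has radial sign-changing solutions if and only if $\alpha>2$, which for the energy-critical Hartree equation means $N\ge7$. For the Newton kernel we determine all radial solutions. Up to sign and dilation, there is one if $\mu\ge0$, and exactly one for each number of nodes if $\mu<0$. All are radially nondegenerate. As consequences, we classify the real multipulse solitons of the one-dimensional second-harmonic generation system and prove soliton resolution for bounded global radial solutions of the heat flow with the Newton kernel.
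\end{abstract}

\section{Introduction and main results}

This paper concerns the equation
\begin{equation}\label{eq1.1}
-\Delta u-\mu\frac{u}{|x|^2}
=\left(\int_{\R^N}\frac{|u(y)|^p}{|x-y|^{N-\alpha}}\,dy\right)|u|^{p-2}u\quad\text{in }\R^N,
\end{equation}
where
\[
N\ge3,\qquad 0<\alpha<N,\qquad p=\frac{N+\alpha}{N-2},\qquad -\infty<\mu<\mu_H=\frac{(N-2)^2}4.
\]
A solution is a real critical point in $\D$ of $E=\frac12Q_\mu-\frac1{2p}D$, with
\[
Q_\mu(u)=\int_{\R^N}\bigl(|\nabla u|^2-\mu|x|^{-2}u^2\bigr),\qquad
D(u)=\iint\frac{|u(x)|^p|u(y)|^p}{|x-y|^{N-\alpha}}\,dx\,dy.
\]
A node of a radial solution is a radius $r>0$ at which it vanishes. Set
\[
a=\frac{N-2}2,\qquad b=\frac{N-\alpha}2,\qquad \nu=\sqrt{a^2-\mu},\qquad
\mu_\alpha=a^2-b^2=\frac{(\alpha-2)(2N-2-\alpha)}4.
\]
Thus $\mu<\mu_\alpha$ means $\nu>b$. The dilations $u_\lambda(x)=\lambda^au(\lambda x)$ preserve $E$. We write $E_0$ for the infimum of $\max_sE(su)$ over nonzero radial $u$. It is the least energy of a nonzero radial solution.

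Much is known about positive solutions. For $\mu=0$, see the classifications in \cite{DuYang,GHPS}. For the Newton kernel $\alpha=2$ and $0<\mu<\mu_H$, Gu and Yang \cite{GuYang} proved that the positive solution is radial, unique up to dilation, and nondegenerate. They reduced the radial equation to a cooperative system for logarithmic derivatives. Subcritical equations with a mass term are treated in \cite{FLZ,XZZ}.

Positive solutions alone do not describe the loss of compactness. The profiles of a radial Palais-Smale sequence, and the stationary states in a radial soliton resolution, are arbitrary radial solutions. For the local equation
\[
-\Delta w-\mu|x|^{-2}w=|w|^{\frac4{N-2}}w
\]
this distinction disappears, because a first integral shows that nonzero radial finite energy solutions never vanish. That fact underlies the radial theory of energy-critical evolution equations; see for instance \cite{Aryan}. In particular, the sign-changing solutions of Ding \cite{Ding} are not radial.

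For \eqref{eq1.1} with $\mu=0$, Chen and Zhang \cite{ChenZhang} obtained group-invariant sign-changing solutions by a minimax construction on the sphere. With a mass term and a subcritical power, nodal solutions were found in \cite{GVS,HYY}, among other works. Ghimenti and Van Schaftingen \cite{GVS} showed that the long range of the interaction can bind two bumps of opposite sign. In the radial class of \eqref{eq1.1}, dilations destroy compactness, and attraction and repulsion both decay like powers of the ratio of scales. We know of no earlier result deciding whether radial nodal solutions exist there, apart from the work on quadratic solitons recalled below.

\begin{theorem}\label{Thm1.1}
Let $N\ge3$ and $0<\alpha<N$.
\begin{enumerate}
\item[(i)] If $\mu<\mu_\alpha$, then for every $n\ge1$ equation \eqref{eq1.1} has a radial solution $u$ with exactly $n$ nodes. It changes sign at each node, and $E_0<E(u)<(n+1)E_0$.
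\item[(ii)] If $\alpha\le2$ and $\mu_\alpha\le\mu<\mu_H$, then nonzero radial solutions have no nodes.
\end{enumerate}
\end{theorem}

Since $\mu_\alpha$ has the sign of $\alpha-2$, this settles the conformally invariant case for every Riesz order.

\begin{corollary}\label{Cor1.2}
For $\mu=0$, radial sign-changing solutions exist if and only if $\alpha>2$. In particular, the energy-critical Hartree equation
\[
-\Delta u=(|\cdot|^{-4}*u^2)u\quad\text{in }\R^N,\qquad N\ge5,
\]
has such solutions if and only if $N\ge7$.
\end{corollary}

For $N\ge7$, the Hartree evolution therefore has a radial stationary state whose energy lies strictly between the ground state threshold of \cite{MXZ} and the two-bubble level of \cite{JLX}. A radial soliton resolution in these dimensions must allow profiles other than the ground state.

For the Newton kernel, $\mu_2=0$ and we obtain the full list of radial solutions.

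\begin{theorem}\label{Thm1.3}
Let $N\ge3$ and $\alpha=2$. Put $\mathcal I_\mu=\{0\}$ if $0\le\mu<\mu_H$, and $\mathcal I_\mu=\{0,1,2,\dots\}$ if $\mu<0$. For each $n\in\mathcal I_\mu$ there is a radial solution $U_n$ with exactly $n$ nodes such that the nonzero radial solutions of \eqref{eq1.1} are precisely
\[
\pm\lambda^aU_n(\lambda x),\qquad n\in\mathcal I_\mu,\quad\lambda>0.
\]
With a suitable choice of scale, $r^{2-N}U_n(1/r)=(-1)^nU_n(r)$. The radial functions in $\D$ that solve the linearized equation at $U_n$, in distributions on $\R^N\setminus\{0\}$, are the multiples of $aU_n+x\cdot\nabla U_n$. If $\mu<0$, then $E(U_n)\to\infty$.
\end{theorem}

Uniqueness and nondegeneracy of the positive profile for $\mu\ge0$ are due to \cite{GuYang}. In dimension six, the radial problem is equivalent to the second-harmonic generation system
\begin{equation}\label{eq1.2}
-f''+f=fg,\qquad -g''+\beta g=\tfrac12f^2\quad\text{on }\R,\qquad\beta=a^2/\nu^2.
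\end{equation}
Its positive solution is unique by Lopes \cite{Lopes}; see \cite{ChenWang} for higher dimensions. Yew, Champneys, and McKenna \cite{YCM} found numerically that multipulse solutions occupy the range $0<\beta<1$. Yew \cite{Yew} constructed multipulses by homoclinic bifurcation from $\beta=1$. Theorem~\ref{Thm1.3} with $N=6$ proves that this range is exact and counts the solutions.

\begin{corollary}\label{Cor1.4}
Consider nonzero real solutions of \eqref{eq1.2} in $H^1(\R)^2$, up to translation and the sign of $f$. If $\beta\ge1$, the positive solution is the only one. If $0<\beta<1$, there is exactly one for which $f$ has $n$ zeros, for each $n\ge0$, and there are no others.
\end{corollary}

The classification also identifies the long-time behavior of the gradient flow
\begin{equation}\label{eq1.3}
u_t=\Delta u+\mu|x|^{-2}u+\bigl(|\cdot|^{2-N}*|u|^p\bigr)|u|^{p-2}u.
\end{equation}

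\begin{theorem}\label{Thm1.5}
Let $\alpha=2$ and $\mu<\mu_H$. Let $u\in C([0,\infty);H^1(\R^N))$ be a radial weak solution of \eqref{eq1.3} with
\[
E(u(t))+\int_0^t\|u_s\|_2^2\,ds=E(u(0))\quad(t\ge0),\qquad \sup_{t\ge0}\|\nabla u(t)\|_2<\infty.
\]
There are $M\ge0$, signs $\iota_j$, indices $n_j\in\mathcal I_\mu$, and scales $\lambda_j(t)$ such that, as $t\to\infty$,
\[
u(t)-\sum_{j=1}^M\iota_j(U_{n_j})_{\lambda_j(t)}\longrightarrow0\quad\text{in }\D,
\qquad\frac{\lambda_j(t)}{\lambda_{j+1}(t)}\longrightarrow0\quad(j<M).
\]
\end{theorem}

The proofs take place in the variable $t=\log r$. There the attraction between two bumps at distance $L$ has order $e^{-bL}$, while bumps of opposite sign repel at order $e^{-\nu L}$. An exact identity expresses the total attraction across a point through local quantities. For $\alpha\le2$, the kernel is a positive combination of exponentials, and the identity gives a positive lower bound for $u^2$ when $\nu\le b$. For $\nu>b$, it prevents solutions on long intervals from splitting. We construct those solutions by combining a power iteration with Borsuk's theorem, an idea from the theory of widths \cite{BT}. This works for every $p>1$, including the range $p<2$ where minimization on the nodal Nehari set degenerates \cite{GVS}.

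Theorem~\ref{Thm1.3} starts from two ideas of \cite{GuYang}: the comparison of a solution with its potential, and the cooperative system. That system breaks down before the solution reaches a node. We introduce a second set of coordinates, regular across nodes, in which the flow again preserves an order. The two orders agree on a surface $m=\frac2{p+1}$, where $m$ is the quotient defined in Section~4. The central estimate, Proposition~\ref{Prop4.4}, shows that every nodal interval crosses this surface. The order can then be carried from the first bump to the last, where decay forces equality.

Our arguments do not decide existence when $\alpha>2$ and $\mu\ge\mu_\alpha$, and they give uniqueness only for $\alpha=2$.

Section~2 contains the basic identity and the nonexistence result. Nodal solutions are constructed in Section~3. Section~4 is devoted to Theorem~\ref{Thm1.3}, and Section~5 to the heat flow.

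\section{The cylinder equation and nonexistence}

The substitution $u(r)=r^{-a}v(\log r)$ identifies the radial part of $\D$ with $H^1(\R)$ and turns dilations into translations. With $\omega_N=|S^{N-1}|$, it gives $Q_\mu(u)=\omega_N\|v\|_\nu^2$ and $D(u)=\omega_N\cB(v)$, where
\[
\|v\|_\nu^2=\int_\R(v'^2+\nu^2v^2),\qquad\cB(v)=\int_\R(k*|v|^p)|v|^p,\qquad
k(t)=\int_{S^{N-1}}\frac{d\theta}{(2\cosh t-2\theta_1)^b}.
\]
Put $J=\frac12\|\cdot\|_\nu^2-\frac1{2p}\cB$. Radial solutions of \eqref{eq1.1} correspond to $H^1(\R)$ solutions of
\begin{equation}\label{eq2.1}
-v''+\nu^2v=W|v|^{p-2}v,\qquad W=k*\rho,\qquad\rho=|v|^p.
\end{equation}
The functional $\cB$ is convex, because $D(u)$ is a positive multiple of $\bigl\||\cdot|^{\frac\alpha2-N}*|u|^p\bigr\|_2^2$.

For $r<1$, the mean of $|e_1-r\theta|^{-2b}$ over the sphere is ${}_2F_1(b,1-\frac\alpha2;\frac N2;r^2)$. Hence, for $t\ne0$,
\begin{equation}\label{eq2.2}
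k(t)=\sum_{j\ge0}\kappa_je^{-\lambda_j|t|},\qquad\lambda_j=b+2j,\qquad
\kappa_j=\omega_N\frac{(b)_j(1-\frac\alpha2)_j}{(\frac N2)_j\,j!}=O(j^{-\alpha}).
\end{equation}
In particular, $\sum|\kappa_j|/\lambda_j<\infty$, and all $\kappa_j$ are nonnegative when $\alpha\le2$. For every $\alpha$, the kernel is even, positive, and integrable, and $k'<0$ on $(0,\infty)$. Moreover, $e^{bt}k(t)\to\omega_N$ and $e^{bt}k'(t)\to-b\omega_N$ as $t\to\infty$.

Let $I$ be $\R$ or a bounded open interval. A solution on $I$ is a function $v\in H_0^1(I)$, extended by zero, that satisfies \eqref{eq2.1} in $I$. It belongs to $C^2(\overline I)\cap H^2(I)$. The functions $\rho$ and $W$ are $C^1$ on $\R$ and vanish at infinity together with their derivatives. Define
\begin{equation}\label{eq2.3}
T=p(v'^2-\nu^2v^2)+2W\rho,
\end{equation}
and
\[
A_j(t)=\int_{-\infty}^te^{-\lambda_j(t-s)}\rho(s)\,ds,\qquad
B_j(t)=\int_t^\infty e^{-\lambda_j(s-t)}\rho(s)\,ds.
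\]

\begin{lemma}\label{Lem2.1}
Let $v\ne0$ be a solution on $I$. Then all zeros of $v$ in $\overline I$ are simple, $T'=2W'\rho$, and
\begin{equation}\label{eq2.4}
T(t)-T_0=2\sum_j\kappa_j\lambda_jA_j(t)B_j(t)=2\iint_{r<t<s}|k'(s-r)|\rho(r)\rho(s)\,dr\,ds.
\end{equation}
Here $T_0=0$ if $I=\R$. If $I$ is bounded, $T_0$ equals $pv'^2$ at each endpoint.
\end{lemma}

\begin{proof}
The formula for $T'$ follows from \eqref{eq2.1}. We have $W=\sum\kappa_j(A_j+B_j)$ and
\begin{equation}\label{eq2.5}
A_j'=-\lambda_jA_j+\rho,\qquad B_j'=\lambda_jB_j-\rho.
\end{equation}
Thus $(\lambda_jA_jB_j)'=(A_j+B_j)'\rho$. Both $\lambda_jA_jB_j$ and its derivative are bounded by $C/\lambda_j$. The middle expression in \eqref{eq2.4} therefore has derivative $2W'\rho$ and vanishes at both ends of $I$. This proves the first equality, and the second follows from \eqref{eq2.2}.

Since $W$ is positive and $C^1$, the function $\mathcal E=p(v'^2+\nu^2v^2)+2W\rho$ satisfies $|\mathcal E'|\le C\mathcal E$ on compact intervals. A double zero would force $v=0$.
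\end{proof}

Theorem~\ref{Thm1.1}(ii) is contained in the following estimate.

\begin{proposition}\label{Prop2.2}
Let $\alpha\le2$ and $0<\nu\le b$. Every solution on $\R$ satisfies
\[
v(t)^2\ge\frac{p-1}{2p\nu}\int_\R e^{-2\nu|t-s|}W(s)\rho(s)\,ds\qquad(t\in\R).
\]
\end{proposition}

\begin{proof}
We may take $t=0$. Equations \eqref{eq2.1} and \eqref{eq2.3} give
\[
\frac p2\bigl(-(v^2)''+4\nu^2v^2\bigr)=(p+2)W\rho-T,
\]
and hence
\[
2p\nu\,v(0)^2=\int_\R e^{-2\nu|s|}\bigl((p+2)W\rho-T\bigr)\,ds.
\]
By \eqref{eq2.4}, $3W\rho-T=\sum\kappa_jF_j$ with $F_j=3(A_j+B_j)\rho-2\lambda_jA_jB_j$. Since $\kappa_j\ge0$, it suffices to prove $\int e^{-2\nu|s|}F_j\ge0$.

Drop the index, and put $\epsilon=1-\frac\nu\lambda\in[0,1)$ and $\Psi=e^{-2\nu s}(B-A)(B+\epsilon A)$. By \eqref{eq2.5},
\[
F+e^{2\nu s}\Psi'=\bigl[(4-3\epsilon)A+\epsilon B\bigr]\rho
+2\lambda\epsilon\bigl[(2-\epsilon)(A^2-AB)+B^2\bigr].
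\]
The right side is nonnegative, because $A^2-AB\ge-\frac14B^2$. Therefore
\[
\int_0^\infty e^{-2\nu s}F\,ds\ge\Psi(0)=\bigl(B(0)-A(0)\bigr)\bigl(B(0)+\epsilon A(0)\bigr).
\]
The same bound holds for the integral over the negative half-line, with $A$ and $B$ exchanged. The two lower bounds add up to $(1-\epsilon)(B(0)-A(0))^2\ge0$.
\end{proof}

\section{Existence of nodal solutions}

We begin on a bounded interval, where no relation between $\nu$ and $b$ is needed.

\begin{lemma}\label{Lem3.1}
Let $I$ be bounded and $n\ge0$. Let $\varphi_0,\dots,\varphi_n\in H_0^1(I)$ be nonzero, nonnegative, and supported in nonoverlapping intervals, and let $V$ be their span. There is a nonzero solution $v$ on $I$ with exactly $n$ zeros in $I$ and $J(v)\le\max_VJ$.
\end{lemma}

\begin{proof}
For $h\in H_0^1(I)$ with $\|h\|_\nu=1$, let $\mathcal Gh\in H_0^1(I)$ solve
\[
-(\mathcal Gh)''+\nu^2\mathcal Gh=(k*|h|^p)|h|^{p-2}h.
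\]
Then $\|\mathcal Gh\|_\nu\ge\langle\mathcal Gh,h\rangle_\nu=\cB(h)>0$. The map $\mathcal Sh=\mathcal Gh/\|\mathcal Gh\|_\nu$ is odd and continuous. At a positive maximum or negative minimum of $\mathcal Gh$, the function $h$ has the sign of $\mathcal Gh$. Thus $\mathcal S$ does not increase the number of sign changes. By convexity,
\begin{equation}\label{eq3.1}
\cB(\mathcal Sh)-\cB(h)\ge2p\langle\mathcal Gh,\mathcal Sh-h\rangle_\nu\ge p\,\cB(h)\|\mathcal Sh-h\|_\nu^2.
\end{equation}

Let $B_*>0$ be the minimum of $\cB$ on the unit sphere of $V$. For each $i\ge1$, the Borsuk-Ulam theorem gives a point $g_i$ of this sphere such that $\mathcal S^ig_i$ is $L^2$-orthogonal to all polynomials of degree less than $n$. This iterate has at least $n$ sign changes, while $g_i$ has at most $n$. Hence $\mathcal S^jg_i$ has exactly $n$ for $0\le j\le i$.

Since $\cB$ is bounded on the unit sphere, \eqref{eq3.1} provides an iterate $h_i=\mathcal S^jg_i$, $1\le j\le i$, with $\|\mathcal Sh_i-h_i\|_\nu^2\le C/i$. All iterates satisfy $\cB\ge B_*$, so the $h_i$ are bounded in $C^2(\overline I)$. A subsequence converges in $C^1(\overline I)$ to a fixed point $h$ of $\mathcal S$. Then $v=\cB(h)^{-\frac1{2p-2}}h$ is a solution on $I$, and
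\[
J(v)=\frac{p-1}{2p}\cB(h)^{-\frac1{p-1}}\le\frac{p-1}{2p}B_*^{-\frac1{p-1}}=\max_VJ.
\]
Its zeros, including the endpoints, are simple. By the $C^1$ convergence, exactly $n$ of them lie in $I$.
\end{proof}

\begin{lemma}\label{Lem3.2}
Let $\nu>b$. Let $v_i\ne0$ be solutions on $I_i$ with $J(v_i)$ bounded, where either $I_i=\R$ or $|I_i|\to\infty$. After translation and extraction, the $I_i$ exhaust $\R$, and $v_i$ converges in $H^1(\R)$ and $C^1_{\mathrm{loc}}$ to a solution $v\ne0$ on $\R$. For some $\gamma>b$,
\begin{equation}\label{eq3.2}
|v_i|+|v_i'|+W_i|v_i|^{p-1}\le Ce^{-\gamma|t|}.
\end{equation}
If $v$ has finitely many zeros, then $v_i$ has the same number of zeros in $I_i$ for large $i$.
\end{lemma}

\begin{proof}
Constants are independent of $i$. Since $J(v_i)=\frac{p-1}{2p}\|v_i\|_\nu^2$, the functions $v_i,v_i',v_i''$ are uniformly bounded on $I_i$. At a positive local maximum of $|v_i|$,
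\begin{equation}\label{eq3.3}
W_i|v_i|^{p-2}\ge\nu^2.
\end{equation}
In particular, $\|k\|_1\|v_i\|_\infty^{2p-2}\ge\nu^2$, so $\Omega_i=\{|v_i|\ge\delta\}$ is nonempty for small $\delta>0$.

Choose $\gamma_0<b<\gamma<\min\{\nu,p\gamma_0\}$. For $K>0$, put $d=\min\{\operatorname{dist}(\cdot,\Omega_i),K\}$ and $[f]=\sup e^{\gamma_0d}|f|$. The maximum principle gives
\begin{equation}\label{eq3.4}
|v_i|\le\frac1{2\nu}e^{-\nu|\cdot|}*\bigl(W_i|v_i|^{p-1}\bigr).
\end{equation}
As $d$ is $1$-Lipschitz and $e^{\gamma_0|t|}k\in L^1$, we obtain
\[
[v_i]\le C[W_i]\le C[\rho_i]\le C+C\delta^{p-1}[v_i],
\]
with constants independent of $\delta$ and $K$. Fix $\delta$ small enough to absorb the last term, and let $K\to\infty$. Then $|v_i|+W_i\le Ce^{-\gamma_0d}$, so $W_i|v_i|^{p-1}\le Ce^{-\gamma d}$. By \eqref{eq3.4}, the equation, and interpolation, the same bound holds for $v_i$, $v_i''$, and $v_i'$. Consequently $T_i\le Ce^{-2\gamma d}$.

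Suppose $\Omega_i$ has a bounded gap of length $L\ge3$. The density $\rho_i$ has mass at least $c>0$ within distance one of each end of the gap. At the midpoint, \eqref{eq2.4} gives
\[
ce^{-bL}\le T_i\le Ce^{-\gamma L}.
\]
Hence $L\le C$. The $L^2$ and Lipschitz bounds also limit the number of points of $\Omega_i$ at mutual distance at least one. Thus $\Omega_i$ has bounded diameter, and translating so that $0\in\Omega_i$ yields \eqref{eq3.2}.

For bounded $I_i$, one endpoint tends to infinity, so the constants $T_0$ in \eqref{eq2.4} tend to zero. If the other endpoint stayed bounded, the limit would be a nonzero solution on a half-line with a double zero at its endpoint. The proof of Lemma~\ref{Lem2.1} excludes this. The stated convergence now follows from the uniform bounds.

Assume that $v$ has finitely many zeros. Each zero of $v_i$ in $I_i$ lies between two positive local maxima of $|v_i|$. Since the zeros of $v$ are simple, it suffices to show that these maxima remain in a bounded set. For $p\ge2$, this follows from \eqref{eq3.3} and $W_i\le Ce^{-\gamma_0|t|}$.

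Let $p<2$; we treat the right half-line. By \eqref{eq3.2}, uniformly in $i$ as $t\to\infty$,
\[
e^{bt}W_i'(t)=\int e^{b(t-s)}k(t-s)\,e^{bs}\rho_i'(s)\,ds
\longrightarrow-b\,\omega_N\int e^{bs}\rho_i(s)\,ds\le-c.
\]
Thus $W_i'<0$ on a fixed half-line $(t_0,\infty)$. Put $h_i=(W_i/\nu^2)^{\frac1{2-p}}$, and define $h$ from $W$ in the same way. The function $|v|$ is eventually positive and tends to zero, so it cannot be eventually concave. Hence $|v(t_1)|>h(t_1)$ for some $t_1>t_0$. The same inequality holds for $v_i$ and $h_i$ when $i$ is large.

Suppose $|v_i|$ has a positive local maximum at $t_2>t_1$. By \eqref{eq3.3}, $|v_i(t_2)|\le h_i(t_2)$. Let $t_3\le t_2$ be the supremum of the times before $t_2$ at which $|v_i|>h_i$. At $t_3$ we have $|v_i|=h_i$ and $|v_i|'\le h_i'<0$. The function $\Theta=T_i-(2-p)W_ih_i^p$ satisfies
\[
\Theta'=2W_i'(\rho_i-h_i^p),\qquad\Theta\le pv_i'^2,
\]
with equality in the second relation where $|v_i|=h_i$. Therefore $0<\Theta(t_3)\le\Theta(t_2)\le0$, a contradiction.
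\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}(i)]
Put $c_0=E_0/\omega_N>0$. Choose nonnegative compactly supported functions $\varphi$ for which $\max_sJ(s\varphi)$ approaches $c_0$. Lemmas~\ref{Lem3.1} and~\ref{Lem3.2}, with $n=0$, give a positive solution $v_0$ on $\R$ that satisfies \eqref{eq3.2} and $J(v_0)=c_0$.

Let $\varphi=\chi v_0$, where $\chi$ is the piecewise linear cutoff equal to one on $[1-L,L-1]$ and zero outside $[-L,L]$. By \eqref{eq3.2},
\[
\|\varphi\|_\nu^2=\|v_0\|_\nu^2+O(e^{-2\gamma L}),\qquad
0\le\cB(v_0)-\cB(\varphi)\le2\int_{|t|>L-1}(k*v_0^p)v_0^p=O(e^{-2\gamma L}).
\]
Hence $\max_sJ(s\varphi)\le c_0+Ce^{-2\gamma L}$. For $\varphi_j=\varphi(\cdot-2jL)$, keeping one cross term of $\cB$ gives
\[
J\Bigl(\sum_{j=0}^ns_j\varphi_j\Bigr)\le\sum_{j=0}^nJ(s_j\varphi)-ce^{-2bL}|s_0s_1|^p.
\]
If $|s_0|,|s_1|\ge\frac12$, the right side is less than $(n+1)c_0$ for large $L$, because $\gamma>b$. Otherwise one summand is at most $J(v_0/2)+o(1)$, and the same conclusion follows from $J(v_0/2)<c_0$.

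Fix such an $L$ and apply Lemma~\ref{Lem3.1} on intervals exhausting $\R$. Lemma~\ref{Lem3.2} gives a solution $v$ on $\R$ with $J(v)<(n+1)c_0$. Its zeros are simple, so there are at most $n$ of them. By the last assertion of that lemma, there are exactly $n$. If $J(v)=c_0$, then $|v|$ would minimize $\|\cdot\|_\nu^2/\cB^{1/p}$ and solve \eqref{eq2.1}. This is impossible because $|v|$ is not $C^1$.
\end{proof}

\section{Uniqueness and nondegeneracy for the Newton kernel}

Let $\alpha=2$. Then $b=a$, and $p=\frac{N+2}{N-2}$ either equals $5$ or lies in $(1,3]$. After multiplying $v$ by a constant, we may take $k(t)=\frac1{2a}e^{-a|t|}$. A nonzero solution on $\R$ then satisfies
\begin{equation}\label{eq4.1}
-v''+\nu^2v=W|v|^{p-2}v,\qquad-W''+a^2W=|v|^p,\qquad T=a^2W^2-W'^2>0,
\end{equation}
the last relation being \eqref{eq2.4}. For $N=6$, the substitution $v=\frac{\nu^2}{\sqrt2}f(\nu t)$, $W=\nu^2g(\nu t)$ gives \eqref{eq1.2}. Until the proof of Theorem~\ref{Thm1.3}, we assume $\nu>a$.

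Where $v\ne0$, define
\[
X=-\frac{v'}v,\quad Z=\frac{W'}W,\quad R=W|v|^{p-2},\quad P=\frac{|v|^p}W,\quad G=W|v|^p,\quad m=\frac TG,
\]
and abbreviate
\[
S=X+Z,\qquad\ell=m+p-2,\qquad\tm=(p+1)m-2,\qquad m_*=\frac2{p+1}.
\]
The two expressions for $T$ become
\begin{equation}\label{eq4.2}
p(\nu^2-X^2)=(2-m)R,\qquad a^2-Z^2=mP.
\end{equation}
Differentiation gives $T'=2GZ$, $G'=(Z-pX)G$, $R'=(Z+(2-p)X)R$, and
\begin{equation}\label{eq4.3}
X'=X^2-\nu^2+R=\frac{\ell R}p,\qquad Z'=(m-1)P,\qquad m'=(2-m)Z+pmX.
\end{equation}
Using $\tm=m\ell+(m-1)(2-m)=\ell+p(m-1)$, we also find
\begin{equation}\label{eq4.4}
(Gm')'=G\bigl[\tm P+m\ell(R-P)\bigr],\qquad pS'=\tm P+\ell(R-P).
\end{equation}
Reflection in $t$ changes the signs of $X$ and $Z$ and preserves $m$. We call a critical point of $v$ a \emph{peak}. By \eqref{eq4.2}, $m<2$ at a peak.

\begin{lemma}\label{Lem4.1}
Every nonzero solution on $\R$ has the following properties.
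\begin{enumerate}
\item[(a)] $R>P$ and $\ell>0$. Each nodal interval contains exactly one peak.
\item[(b)] There are finitely many zeros.
\item[(c)] If $m\ge m_*$ and $m'\ge0$ at $t_0$, then $v$ has a zero to the right of $t_0$. Between $t_0$ and the first such zero, $m'>0$ and $S'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $h=W-|v|$ is positive at the zeros of $v$ and vanishes at infinity. Elsewhere,
\[
-h''+(a^2+|v|^{p-1})h=(\nu^2-a^2)|v|>0.
\]
So $h$ has no nonpositive minimum, and $R/P=W^2/v^2>1$.

The bound $\ell>0$ is clear for $p\ge2$. For $p<2$, the function $G\ell=T+(p-2)G$ is also positive at the zeros and vanishes at infinity. Its derivative is $pG(Z+(2-p)X)$. At a nonpositive minimum we would have $m\le2-p<1$, and so
\[
(G\ell)''=pG\Bigl[(m-1)P+\frac{2-p}p\,\ell R\Bigr]<0,
\]
which is impossible. Thus $X$ is strictly increasing on each nodal interval, and the peak is unique.

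(b) At a peak, $R>\nu^2$. This proves the claim for $p\ge2$, since then $R\to0$ at infinity. Let $p<2$, and suppose the zeros accumulate at $+\infty$. We have $Z'=a^2-Z^2-P$ and $P<|v|^{p-1}\to0$. Therefore $Z\le-\frac a2$ for large $t$; otherwise $Z$ would eventually stay above $\frac a2$, contrary to the decay of $W$. Define, for any $p$,
\begin{equation}\label{eq4.5}
\eta=\frac1p\log(T^{p-2}W^2),\qquad\text{so that}\qquad e^\eta=m^{1-\frac2p}R,\qquad\eta'=\frac{2\ell Z}{pm}.
\end{equation}
This function is eventually decreasing and is bounded below at the peaks. Hence it is bounded on a half-line $(t_0,\infty)$, and the subset of this half-line where $m\ge2$, that is, $|X|\ge\nu$, has finite measure.

On this subset $R\le CX^2$. For $m\ge3$ this follows from \eqref{eq4.2}, and for $2\le m\le3$ from the bound on $\eta$. Thus $X'\le CX^2$ there, and $X$ needs time at least $1/(C\nu)$ to pass from $\nu$ to $+\infty$. This happens before each zero, a contradiction.

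(c) By \eqref{eq4.4}, $Gm'$ and $S$ have positive derivatives as long as $m\ge m_*$. This gives both inequalities. If there were no later zero, the increasing function $X$ would stay below $\nu$, since $X'>X^2-\nu^2$. Then $Gm'=(2G-T)Z+pTX\to0$, although $Gm'$ is positive and increasing.
\end{proof}

We use the Kamke-M\"uller theorem \cite[Chapter~3]{Smith} in the following form. Let $F(t,y)$ be continuous, and locally Lipschitz in $y$, on an open set. Suppose that $F_i(t,y)\le F_i(t,z)$ whenever both points lie in this set, $y\le z$, and $y_i=z_i$. Then $y'=F(t,y)$ preserves the componentwise order forward in time.

Put
\[
\xi=\frac1{2\nu}\log\left|\frac{\nu+X}{\nu-X}\right|,\qquad\zeta=\frac1{2a}\log\frac{a+Z}{a-Z}.
\]
For $m\ne2$, equations \eqref{eq4.2} and \eqref{eq4.3} give
\begin{equation}\label{eq4.6}
\xi'=\frac\ell{2-m},\qquad\zeta'=1-\frac1m,\qquad(\xi+\zeta)'=\frac{\tm}{m(2-m)}.
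\end{equation}
Where $m<2$, we have $X=\nu\tanh(\nu\xi)$ and $Z=a\tanh(a\zeta)$, and $\xi$ can serve as the independent variable:
\begin{equation}\label{eq4.7}
\frac{d\zeta}{d\xi}=-\frac{(1-m)(2-m)}{m\ell},\qquad
\frac{dm}{d\xi}=\frac{2-m}\ell\bigl[(2-m)Z+pmX\bigr].
\end{equation}
This system preserves the order of $(\zeta,m)$ in the region $(2-p)_+<m<1$.

To cross a zero, we use a different variable. Between two consecutive peaks, set
\[
\tau=\operatorname{sgn}(v')\,v\,(W/T)^{\frac1p},\qquad Y=|v'|(W/T)^{\frac1p}.
\]
Then $|\tau|^p=1/m$ and $Y=-\tau X$. The functions $\tau,\eta,\zeta$ are $C^1$ across the zero. By \eqref{eq4.2}, \eqref{eq4.3}, and \eqref{eq4.5},
\begin{equation}\label{eq4.8}
Y^2=\nu^2\tau^2+\frac1p(1-2|\tau|^p)e^\eta,
\end{equation}
and
\begin{equation}\label{eq4.9}
\tau'=Y+\frac\tau p(1-2|\tau|^p)Z,\qquad
\eta'=\frac2p\bigl(1+(p-2)|\tau|^p\bigr)Z,\qquad\zeta'=1-|\tau|^p.
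\end{equation}
This is an autonomous $C^1$ system where $Y>0$. In particular, solutions continue uniquely through their zeros, even when $p<2$. For $\tau\ne0$ we have $\tau'=-\frac{\tau m'}{pm}$.

Let $\tau_*=m_*^{-1/p}$. Call $(\tau,\eta,\zeta)$ \emph{admissible} if
\[
|\tau|\le\tau_*,\qquad Y^2>0,\qquad\tau'>0,\qquad e^\eta>\tau^2(a^2-Z^2).
\]
For $\tau\ne0$, the last condition says $R>P$. Fix $\eta_0$ so negative that \eqref{eq4.8} is positive for $\eta=\eta_0$ and $|\tau|\le\tau_*$, and define
\[
\sigma=\zeta+\tau\int_{\eta_0}^\eta\frac{ds}{2Y(\tau,s)}.
\]
The integral is well defined because $Y^2$ is monotone in $\eta$. At fixed $\tau\ne0$ with $m\ne2$, we have $\partial_\eta X=\frac{X^2-\nu^2}{2X}$, and hence $\partial_\eta\xi=-\frac1{2X}=\frac\tau{2Y}$. It follows that
\begin{equation}\label{eq4.10}
\sigma=\xi+\zeta+g(\tau)
\end{equation}
for a function $g$ of $\tau$ alone.

\begin{lemma}\label{Lem4.2}
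Consider two admissible trajectories of \eqref{eq4.9}, parametrized by $\tau$ on a common interval. If $\eta_1\le\eta_2$ and $\sigma_1\le\sigma_2$ initially, then these inequalities persist.
\end{lemma}

\begin{proof}
In the variables $(\eta,\sigma)$, the vector field is continuous and locally Lipschitz. We verify the Kamke condition for pairs of admissible points.

At fixed $(\tau,\eta)$, we have $\frac{d\eta}{d\tau}=\frac{cZ}{Y+c'Z}$, where $c>0$ because $m_*>2-p$. The difference of two values is $cY(Z_2-Z_1)/(\tau_1'\tau_2')$. It is nonnegative when $\sigma_1\le\sigma_2$.

Now fix $(\tau,\sigma)$ and let $\eta_1<\eta_2$. By continuity, we may assume $\tau\ne0$ and $m\ne2$. On the segment $\eta_1\le\eta\le\eta_2$, we have $Y>0$ and $d\eta=2X\,d\zeta$. Hence, by \eqref{eq4.2},
\[
\frac{dX}{d\zeta}=X^2-\nu^2,\qquad\frac{dZ}{d\zeta}=a^2-Z^2,\qquad\frac d{d\zeta}\log\frac RP=2S.
\]
Where $S=0$, we have $dS/d\zeta=a^2-\nu^2<0$. Thus $R/P$ has no interior minimum, and $R>P$ on the whole segment. The same formulas give $dm'/d\zeta=-m(2-m)(R-P)$, so that
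\[
\frac{d\tau'}{d\eta}=-\frac{\tau^2(2-m)(R-P)}{2pY}.
\]
By \eqref{eq4.6} and \eqref{eq4.10},
\[
\Bigl(\frac{d\sigma}{d\tau}\Bigr)_2-\Bigl(\frac{d\sigma}{d\tau}\Bigr)_1
=\frac{\tm}{m(2-m)}\Bigl(\frac1{\tau_2'}-\frac1{\tau_1'}\Bigr)
=\frac{\tm}{m\tau_1'\tau_2'}\int_{\eta_1}^{\eta_2}\frac{\tau^2(R-P)}{2pY}\,d\eta\ge0.\qedhere
\]
\end{proof}

To join Lemma~\ref{Lem4.2} with \eqref{eq4.7}, we must show that $m$ falls below $m_*$ in every nodal interval. We first examine what would follow a peak at which this fails.

\begin{lemma}\label{Lem4.3}
Suppose $m\ge m_*$ and $Z\ge0$ at a peak. Then there is a next zero, and $Z\ge0$ there. The inequality is strict if $Z>0$ at the peak.
\end{lemma}

\begin{proof}
At the peak, $m'=(2-m)Z\ge0$. By Lemma~\ref{Lem4.1}(c), there is a next zero $t_2$. Between the peak and $t_2$, the functions $X$, $S$, $\tm$, and $m'$ are positive.

\emph{The case $p\le3$.} Put
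\[
y=\frac PR=\frac{v^2}{W^2}<1,\qquad f=Z+yX,\qquad F=\tm R-2pXS.
\]
From \eqref{eq4.3} we get $y'=-2Sy$ and $(\tm R)'=2R(pS+\tm X)$. Consequently $f'=yF/p$ and
\begin{equation}\label{eq4.11}
\begin{split}
F'&=2R\bigl[(2-m)S+p(m-1)(1-y)X\bigr]\\
&=2R\bigl[(2-m)f+\bigl((p-1)m+2-p\bigr)(1-y)X\bigr].
\end{split}
\end{equation}
For $m\ge m_*$, we have $(p-1)m+2-p\ge\frac{p(3-p)}{p+1}\ge0$. Thus, while $m\le2$, the pair $(f,F)$ solves a cooperative linear system with a nonnegative source. It is nonnegative at the peak, so it remains nonnegative until $m=2$.

For $m\ge2$, we use the following consequence of \eqref{eq4.2}:
\[
F=p\bigl[mR(1-y)-S^2-(\nu^2-a^2)\bigr].
\]
At a point where $F=0$, it gives $mR(1-y)>S^2$. There $\tm R=2pXS$, and so $2pm(1-y)X>\tm S$. Since $\tm\ge2(m-1)$,
\[
p(m-1)(1-y)X>\frac{(m-1)^2}mS>(m-2)S.
\]
Hence $F'>0$ at such a point, by \eqref{eq4.11}. It follows that $F\ge0$ up to $t_2$, and $f$ is nondecreasing. Finally, $f=Z-vv'/W^2$ equals $Z$ both at the peak and at $t_2$.

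\emph{The case $p=5$.} Rescaling \eqref{eq4.1}, we may assume $\nu=1>a$. Suppose $Z(t_2)\le0$. Since $Z'$ has the sign of $m-1$, there are times $t_0<t_1<t_2$, with $t_0$ at or after the peak, such that
\[
Z(t_0)=0,\qquad m(t_1)=1,\qquad Z<0\ \text{ on }(t_0,t_2).
\]
A subscript $1$ will denote the value at $t_1$. Put $q=mR=T/v^2$, so that $q_1=5/\cosh^2\xi_1$ by \eqref{eq4.2}. On $(t_1,t_2)$,
\[
0<2S\le\frac{q'}q=2X+\frac{2Z}m\le2X\le2\sqrt{1+q/5}.
\]
Also $e^{5\eta}=q^5/m^2$ decreases, so $1/m\le(q_1/q)^{5/2}$. Integrating $\zeta'=1-1/m$, we obtain
\begin{equation}\label{eq4.12}
\zeta(t_2)\ge\zeta_1+\int_{q_1}^\infty\frac{1-(q_1/q)^{5/2}}{2q\sqrt{1+q/5}}\,dq
\ge\zeta_1+\arsinh(\cosh\xi_1)-\frac15.
\end{equation}
Note that $\arsinh(\cosh\xi_1)\ge\max\{\xi_1,\arsinh1\}$.

If $m(t_0)\ge\frac12$, then \eqref{eq4.7} gives $d\zeta/d\xi\ge-\frac37$ on $(t_0,t_1)$. Thus $\zeta_1\ge-\frac37\xi_1$, and the right side of \eqref{eq4.12} is at least $\frac47\arsinh1-\frac15>0$. If $m(t_0)<\frac12$, we use $\xi+\zeta\ge0$ at $t_0$ and $m'\le5m$ on $(t_0,t_1)$. By \eqref{eq4.6},
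\[
\xi_1+\zeta_1\ge\int_{1/2}^1\frac{6m-2}{5m^2(2-m)}\,dm=\frac12\log3-\frac15>\frac15.
\]
In both cases $\zeta(t_2)>0$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop4.4}
At every peak of a nonzero solution on $\R$, one has $m<m_*$.
\end{proposition}

\begin{proof}
Suppose $m\ge m_*$ at some peak. After a reflection, $Z\ge0$ there. Let $t_0$ be the next zero, so that $Z(t_0)\ge0$ by Lemma~\ref{Lem4.3}. We show that the following peak again has $m\ge m_*$ and $Z\ge0$. Iteration then contradicts Lemma~\ref{Lem4.1}(b).

Assume $m<m_*$ at the following peak. By Lemma~\ref{Lem4.1}(c), $m'<0$ at every point between $t_0$ and that peak where $m\ge m_*$. The trajectory leaving $t_0$ is therefore admissible for $0\le\tau\le\tau_*$. The reflected solution $v(2t_0-t)$ is admissible for $0\le\tau<\bar\tau$, where $\bar\tau\le\tau_*$ corresponds to the original peak. Along it, $Y\to0$ as $\tau\to\bar\tau$.

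At $\tau=0$, the two trajectories have the same $\eta$, and their values of $\sigma$ are $\zeta(t_0)\ge0$ and $-\zeta(t_0)$, respectively. By Lemma~\ref{Lem4.2}, the value of $\eta$ on the first trajectory at $\bar\tau$ is at least the limiting value on the second. Since $m<2$ at $\bar\tau$, formula \eqref{eq4.8} is decreasing in $\eta$ there. Hence $Y^2\le0$ on the first trajectory, contrary to admissibility.

So $m\ge m_*$ at the following peak. If $Z<0$ there, Lemma~\ref{Lem4.3} applied backward would give $Z(t_0)<0$.
\end{proof}

We can now describe the trajectory between consecutive peaks. It starts in $\{m<m_*\}$. At the first point where $m=m_*$, we have $m'>0$, since by \eqref{eq4.4} a critical point would be a strict local minimum of $m$. The same holds backward from the second peak. By Lemma~\ref{Lem4.1}(c), the trajectory consists of an arc in $\{m<m_*\}$, an admissible arc covering $[-\tau_*,\tau_*]$, and a second arc in $\{m<m_*\}$.

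We call the pair $(Z,m)$ at a peak its \emph{data}. By \eqref{eq4.2}, the data determine $R$ and $P$, hence $|v|$, $W$, and $W'$. The data at one peak therefore determine the solution up to sign and translation.

\begin{lemma}\label{Lem4.5}
Choose a peak of each of two solutions, and suppose that their data satisfy $(Z_1,m_1)\le(Z_2,m_2)$.
\begin{enumerate}
\item[(a)] If both solutions have a next peak, the data there are ordered in the same way.
\item[(b)] If both peaks are last peaks, the data coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both trajectories start at $\xi=0$. Let $\xi_1,\xi_2>0$ be the values at which they reach $m_*$. Comparison in \eqref{eq4.7} gives $\xi_2\le\xi_1$ and $\zeta_1(\xi_2)\le\zeta_2(\xi_2)$. By \eqref{eq4.6}, $\xi+\zeta$ decreases while $m<m_*$. Therefore
\[
\xi_1+\zeta_1(\xi_1)\le\xi_2+\zeta_1(\xi_2)\le\xi_2+\zeta_2(\xi_2).
\]
On $\{m=m_*\}$, the quantity $e^\eta$ is a fixed positive multiple of $\nu^2-X^2$. Together with \eqref{eq4.10}, this shows that $\eta_1\le\eta_2$ and $\sigma_1\le\sigma_2$ at $\tau=-\tau_*$. By Lemma~\ref{Lem4.2}, the same holds at $\tau=\tau_*$.

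The trajectories thus return to $\{m=m_*\}$ at values $\bar\xi_1\le\bar\xi_2<0$, with ordered values of $\xi+\zeta$. Continue the first one up to $\bar\xi_2$. Along the way $m_1\le m_*$ and $\xi+\zeta_1$ does not increase. Hence $(\zeta_1,m_1)\le(\zeta_2,m_2)$ at $\bar\xi_2$, and \eqref{eq4.7} carries this order to $\xi=0$.

(b) Place both peaks at $t=0$. As in Lemma~\ref{Lem4.1}(c), $0\le X<\nu$ for $t\ge0$, so $m<2$. In the region $|X|<\nu$, $|Z|<a$, $0<m<2$, the system
\begin{equation}\label{eq4.13}
X'=(\nu^2-X^2)\frac{m+p-2}{2-m},\qquad Z'=(a^2-Z^2)\Bigl(1-\frac1m\Bigr),\qquad m'=(2-m)Z+pmX
\end{equation}
is cooperative. It is the system of \cite{GuYang} in different variables. Thus $X_1\le X_2$ for $t\ge0$. On the other hand, $m=(a-Z)(aW+W')/\rho$ and $(aW+W')(0)=\int_0^\infty e^{-at}\rho\,dt$. Therefore
\begin{equation}\label{eq4.14}
m(0)=(a-Z(0))\int_0^\infty\exp\Bigl(-at-p\int_0^tX\Bigr)\,dt.
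\end{equation}
This gives $m_2(0)\le m_1(0)$, with strict inequality unless $Z_1(0)=Z_2(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.3}]
Let $\mu<0$. Section~3 provides a solution with $n$ zeros for each $n\ge0$, and every nonzero solution has finitely many zeros.

Take two solutions with $n$ zeros, and let $(Z_i,m_i)$ be the data at their first peaks. If $(Z_2-Z_1)(m_2-m_1)\ge0$, these data are ordered. By Lemma~\ref{Lem4.5}(a), so are the data at the last peaks, and these coincide by part (b). If the product is negative, the reflected solutions have ordered and distinct data at their last peaks, which part (b) excludes. This proves uniqueness.

Applying uniqueness to $v(t)$ and $v(-t)$, we find $v(-t)=(-1)^nv(t)$ after a translation. This is the Kelvin symmetry. If $E(U_n)$ were bounded along a subsequence, Lemmas~\ref{Lem3.2} and~\ref{Lem4.1}(b) would make $n$ constant along a further subsequence. Hence $E(U_n)\to\infty$.

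For nondegeneracy, consider the map $\Pi$ sending the data at a peak of $v$ to the data at the next peak. Admissibility, the inequality $\ell>0$, and the transversal crossings of $\{X=0\}$ and $\{m=m_*\}$ all persist under small changes of the data. Since \eqref{eq4.7} and \eqref{eq4.9} are $C^1$, the map $\Pi$ extends to a local $C^1$ diffeomorphism. The proof of Lemma~\ref{Lem4.5}(a) shows that this extension preserves order. Thus $D\Pi$ is invertible and has nonnegative entries.

A radial solution of the linearized equation gives $\phi\in H^1(\R)$ and $\psi\in H^2(\R)$ with
\[
-\phi''+\nu^2\phi=(p-1)R\phi+|v|^{p-2}v\psi,\qquad\psi=p\,k*(|v|^{p-2}v\phi).
\]
The zeros of $v$ are simple, so $R\in L^1_{\mathrm{loc}}$ and $\phi\in C^1$. The pair $(v',W')$ is one such solution. Write $\delta$ for the first variation in the direction $(\phi,\psi)$. The function
\[
\tfrac12\delta\bigl(T-a^2W^2+W'^2\bigr)=p(v'\phi'-v''\phi)+W'\psi'-W''\psi
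\]
is continuous, constant on each nodal interval, and integrable. It therefore vanishes. Consequently the variations solve the linearizations of \eqref{eq4.9} and \eqref{eq4.13}. This remains true across the zeros, where $\delta\tau$, $\delta\eta$, and $\delta\zeta$ are continuous.

At each peak, subtract the multiple of $(v',W')$ that makes $\delta X=0$ there; this is possible because $X'>0$. We obtain a vector $(\delta Z,\delta m)$ at each peak, and consecutive vectors are related by $D\Pi$. Suppose the vector at the last peak, placed at $t=0$, is nonnegative. The linearization of \eqref{eq4.13} gives $\delta X=-(\phi/v)'\ge0$ for $t\ge0$. Since $(a\psi+\psi')(0)=p\int_0^\infty e^{-at}\rho\,\phi/v\,dt$, we have
\[
\delta m(0)=-\frac{m(0)\,\delta Z(0)}{a-Z(0)}
+p(a-Z(0))\int_0^\infty e^{-at}\frac{\rho(t)}{\rho(0)}\Bigl(\frac{\phi(t)}{v(t)}-\frac{\phi(0)}{v(0)}\Bigr)dt.
\]
Both terms are nonpositive, so the vector vanishes.

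By reflection, the vector at the first peak cannot have components of strictly opposite signs. After a change of sign it is nonnegative. Then so is the vector at the last peak, which must vanish. Hence $(\phi,\psi)$ has the same Cauchy data there as a multiple of $(v',W')$. Uniqueness for linear equations with locally integrable coefficients gives $\phi=cv'$. In Euclidean variables, $v'$ corresponds to a multiple of $aU_n+x\cdot\nabla U_n$.

Finally, let $\mu\ge0$. A positive solution exists by \cite[Proposition~2.4]{GuYang}, which covers $0<\nu\le a$. By Proposition~\ref{Prop2.2}, no nonzero solution has a zero. In the absence of zeros, the argument above uses only $\ell>0$ and Lemma~\ref{Lem4.5}(b) with its linearization. Their proofs do not require $\nu>a$, so the conclusions hold in this case as well.
\end{proof}

\section{Long-time behavior of the heat flow}

We combine Theorem~\ref{Thm1.3} with a profile decomposition. For the local heat equation, this approach to continuous-in-time bubbling appears in work of Ishiwata and of Aryan; see \cite{Aryan2} and its references.

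\begin{proof}[Proof of Theorem~\ref{Thm1.5}]
The energy is bounded below along the flow. Hence $E(u(t))$ converges and $u_t\in L^2((0,\infty);L^2)$.

Suppose $t_i\to\infty$ and $u(t_i)_{\lambda_i}\rightharpoonup U$ in $\D$. The functions $u_i(s)=u(t_i+\lambda_i^2s)_{\lambda_i}$ solve \eqref{eq1.3}, are bounded in $\D$, and satisfy
\[
\int_0^1\|\partial_su_i\|_2^2\,ds\le\int_{t_i}^\infty\|u_t\|_2^2\,dt\longrightarrow0.
\]
Thus $u_i(s)\rightharpoonup U$ for every $s\in[0,1]$. For a fixed test function $\varphi$, the map $w\mapsto E'(w)\varphi$ is weakly sequentially continuous. Integrating the equation over $0<s<1$ and passing to the limit, we find that $U$ solves \eqref{eq1.1}.

Let $v_i\in H^1(\R)$ represent $u(t_i)$ as in Section~2. The profile decomposition in $H^1(\R)$ \cite{HK} gives, along a subsequence and for every $M$,
\[
v_i=\sum_{j\le M}v^j(\cdot-s_i^j)+r_i^M,\qquad
\|v_i\|_\nu^2=\sum_{j\le M}\|v^j\|_\nu^2+\|r_i^M\|_\nu^2+o(1).
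\]
Here $|s_i^j-s_i^l|\to\infty$ for $j\ne l$, the profile $v^j$ is the weak limit of $v_i(\cdot+s_i^j)$, and $\limsup_i\|r_i^M\|_{2p}\to0$ as $M\to\infty$. By the preceding paragraph, each profile is a solution. Nonzero solutions have norms bounded below, so only finitely many profiles are nonzero. Taking all of them and using Theorem~\ref{Thm1.3}, we obtain
\begin{equation}\label{eq5.1}
D(u(t_i))\longrightarrow\sum_{j\le M}D(U_{n_j}),\qquad
Q_\mu(u(t_i))-D(u(t_i))=\omega_N\|r_i^M\|_\nu^2+o(1).
\end{equation}

The limit set of the bounded continuous function $D(u(t))$ is an interval. By \eqref{eq5.1} it is countable, so it is a point. Therefore $D(u(t))$ and $Q_\mu(u(t))$ both converge. Their limits agree, because
\[
\frac12\frac d{dt}\|u\|_2^2=D(u)-Q_\mu(u)
\]
and the square integrability of $u_t$ implies $\|u(t)\|_2=o(\sqrt t)$. Hence $r_i^M\to0$ in $H^1$. This proves the decomposition along a subsequence of any sequence of times tending to infinity.

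For an ordered list $\mathfrak l=(\iota_j,n_j)_{j\le M}$, define the continuous function
\[
d_{\mathfrak l}(t)=\inf_{\lambda_1,\dots,\lambda_M>0}
\Bigl(\Bigl\|u(t)-\sum_j\iota_j(U_{n_j})_{\lambda_j}\Bigr\|_{\D}+\sum_{j<M}\frac{\lambda_j}{\lambda_{j+1}}\Bigr).
\]
By Theorem~\ref{Thm1.3}, only finitely many lists have total energy $\lim E(u(t))$. We have shown that the minimum of $d_{\mathfrak l}(t)$ over these lists tends to zero. Two different functions $d_{\mathfrak l}$ cannot tend to zero along the same sequence, since the nonzero weak limits of the dilations of $u(t_i)$, ordered by scale, determine the list. Thus there is $\epsilon>0$ such that, for each large $t$, exactly one of these lists has $d_{\mathfrak l}(t)<\epsilon$. By connectedness, this list does not depend on $t$, and its function $d_{\mathfrak l}$ tends to zero.
\end{proof}

\end{document}
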